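\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cameron-Liebler line classes]{An elementary construction of Cameron-Liebler line classes with parameter $x=\frac{q^2-1}{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feng, Momihara and Xiang, and of De Beule, Demeyer, Metsch and Rodgers, that $\PG(3,q)$ has a Cameron-Liebler line class with parameter $x=\frac{q^2-1}{2}$ when $q\equiv 5$ or $9\pmod{12}$. The proof sums a quartic character of $\F_{q^3}$ along lines, uses no Gauss sums, and works for all $q\equiv 1\pmod 4$. It also gives affine two-intersection sets in $\AG(2,q)$ whenever $q$ is an even power of a prime $p\equiv 3\pmod 4$.
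\end{abstract}

\maketitle

\section{Introduction}

Cameron-Liebler line classes go back to the paper \cite{CL}, which asks when a collineation group of a projective space has as many line orbits as point orbits. Several equivalent definitions are available \cite{CL,Pen}, and we use the one in terms of spreads, that is, partitions of the points of $\PG(3,q)$ into lines. A set $\cL$ of $x(q^2+q+1)$ lines of $\PG(3,q)$ is a {\it Cameron-Liebler line class with parameter $x$} if it has exactly $x$ lines in common with each spread.

The lines through a point form such a class with $x=1$, and so do the lines in a plane. Disjoint unions and complements of these are regarded as trivial. Drudge \cite{Dr} found a nontrivial class for $q=3$, and Bruen and Drudge \cite{BD} found one with $x=\frac{q^2+1}{2}$ for each odd $q$. Further families with that parameter appear in \cite{CP,GMP}, and a family with $x=\frac{(q+1)^2}{3}$ in \cite{FMRXZ}. In the other direction, many parameters are excluded by the bound of Metsch \cite{Me} and the congruence of Gavrilyuk and Metsch \cite{GM}. See \cite{FI} for a recent overview.

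Our subject is the parameter $x=\frac{q^2-1}{2}$. Rodgers \cite{Ro} found examples by computer for small $q\equiv 5$ or $9\pmod{12}$. Existence for all such $q$ was proved independently by Feng, Momihara and Xiang \cite{FMX} and by De Beule, Demeyer, Metsch and Rodgers \cite{DDMR}. Both proofs work on the Klein quadric and select orbits of a cyclic group with the help of a conic. The first then computes the additive character values of a subset of $\F_q^6$, and the second verifies an eigenvector equation. Both depend on Gauss sums and the Hasse-Davenport product formula. We know of no simpler proof in the literature.

In this paper we stay in $\PG(3,q)$. We identify its affine part with $\F_{q^3}$ and give each affine point $z$ the weight $\chi(z)$, where $\chi$ is a character of order four. It turns out that the total weight of an affine line missing $0$ takes only four values, $S_0$, $iS_0$, $-S_0$ and $-iS_0$. The weights of all points add up to zero, so opposite values occur equally often in every spread. Hence the lines of weight $S_0$ or $iS_0$ form a Cameron-Liebler line class. The statement about the four values needs only a $3\times 3$ determinant and two changes of variable.

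The argument is valid for every $q\equiv 1\pmod 4$ (Theorem~\ref{thm:main}). For $q\equiv 5$ or $9\pmod{12}$ it gives exactly the line class of \cite[Theorem~4.1]{FMX} (Proposition~\ref{prop:same}). To our knowledge the case $q\equiv 1\pmod{12}$ is new.

Several ingredients have earlier sources. The description of line classes by weights on points is the row space characterization of Cameron and Liebler \cite{CL}. Our line sums occur in \cite[Section~5]{FMX}, where they serve a different purpose; their absolute value is found there for $q=3^{2e}$, using theorems of Weil and Stickelberger. The sum \eqref{eq:W} below is essentially the one evaluated by Gauss sums in \cite[Section~4.3]{DDMR}. We evaluate it instead by the classical substitution for Sali\'e sums \cite{Sa}. No result of \cite{FMX} or \cite{DDMR} is used in our proofs.

The paper is arranged as follows. Section~\ref{sec:pre} sets up the geometry and proves a lemma on the quadratic character. Section~\ref{sec:S} determines the line sums up to a fourth root of unity. Section~\ref{sec:main} deduces the main theorem and makes the comparison with \cite{FMX}. Section~\ref{sec:aff} treats affine two-intersection sets.

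\section{Preliminaries}\label{sec:pre}

Throughout, $q\equiv 1\pmod 4$ is a prime power, $F=\F_q$ and $E=\F_{q^3}$. We write $\Tr$ and $\N$ for the trace and norm from $E$ to $F$.

\subsection{Preliminaries on lines of $\PG(3,q)$}
Take $F\times E$ as the underlying vector space of $\PG(3,q)$, and identify the point $\la(1,z)\ra$ with $z\in E$. The remaining points form the plane at infinity $\pi$. A line not contained in $\pi$ will be identified with its set of $q$ points in $E$.

Call a line {\it generic} if it is not contained in $\pi$ and does not pass through $0\in E$. There are $(q^2-1)(q^2+q+1)$ generic lines. A spread has $q^2+1$ lines. Exactly one of them passes through $0$. Exactly one lies in $\pi$, because they cover the $q^2+q+1$ points of $\pi$ and each covers $1$ or $q+1$ of these. So {\it every spread contains exactly $q^2-1$ generic lines}.

The $F$-linear map $\alpha\mapsto\alpha^q-\alpha^{q^2}$ has kernel $F$ and image $E_0:=\{a\in E:\Tr(a)=0\}$. For nonzero $a\in E_0$, the set
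\[
\ell_a:=\{\alpha\in E:\ \alpha^q-\alpha^{q^2}=a\}
\]
is therefore a coset of $F$ and a generic line. We have $t\ell_a=\ell_{ta}$ for $t\in F^*$. A generic line with direction $u\in E^*$ has the form $u(\alpha+F)$ with $\alpha\notin F$, so it equals $u\ell_a$ for some $a$.

We also need the Moore determinant
\begin{equation}\label{eq:moore}
[u,v,w]:=\begin{vmatrix}u&v&w\\ u^q&v^q&w^q\\ u^{q^2}&v^{q^2}&w^{q^2}\end{vmatrix}
=\Tr\big(u(v^qw^{q^2}-v^{q^2}w^q)\big).
\end{equation}
It is an alternating $F$-trilinear form on $E$, and it vanishes precisely when $u,v,w$ are linearly dependent over $F$ \cite[Corollary~2.38]{LN}.

\subsection{Preliminaries on characters of finite fields}
Fix a primitive element $\nu$ of $F$. Since $[E:F]$ is odd, $\nu$ is a nonsquare in $E$. Let $\chi$ be the character of $E^*$ of order four with $\chi(\nu)=i=\sqrt{-1}$. Then $\eta:=\chi^2$ is the quadratic character of $E$. We put $\chi(0)=\eta(0)=0$ and $U:=\{\pm1,\pm i\}$. Note that
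\[
\chi(z^q)=\chi(z),\qquad \chi(\N(z))=\chi(z)^3,\qquad \eta(-1)=1,\qquad \sum_{t\in F}\chi(t)=0 .
\]
Define the integer $\gamma:=\sum_{\Tr(y)=1}\eta(y)$. Its value plays no role in the main theorem. We have
\begin{equation}\label{eq:plane}
\sum_{\Tr(y)=t}\eta(y)=\gamma\,\eta(t)\qquad\text{for all } t\in F.
\end{equation}
For $t\ne0$ this follows on replacing $y$ by $ty$, and for $t=0$ on replacing $y$ by $\nu y$.

\begin{lemma}\label{lem:salie}
For $r\in E^*$, let $K(r)$ be the sum of $\eta(\mu)$ over all $\mu\in E^*$ with $\Tr(\mu+r/\mu)=0$. Then
\[
K(r)=\begin{cases}0,&\text{if $r$ is a nonsquare},\\
2\gamma\,\eta(2\Tr(c)),&\text{if $r=c^2$}.\end{cases}
\]
\end{lemma}

\begin{proof}
The substitution $\mu\mapsto r/\mu$ gives $K(r)=\eta(r)K(r)$, which settles the first case. Now let $r=c^2$. We claim that for each $y\in E$,
\[
\sum_{\mu\in E^*:\ \mu+c^2/\mu=y}\eta(\mu)=\eta(y+2c)+\eta(y-2c).
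\]
If $y^2-4c^2$ is a nonsquare, both sides are $0$. If $y=\pm2c$, both sides are $\eta(c)$. Otherwise there are two solutions, $\mu$ and $c^2/\mu$, and both sides are $2\eta(\mu)$ because $y\pm2c=(\mu\pm c)^2/\mu$. Summing the claim over $y\in E_0$ and using \eqref{eq:plane}, we get $K(c^2)=\gamma\,\eta(2\Tr(c))+\gamma\,\eta(-2\Tr(c))=2\gamma\,\eta(2\Tr(c))$.
\end{proof}

\section{The sums $S(\ell)$ and their properties}\label{sec:S}

\begin{notation}
For a line $\ell$ not contained in $\pi$, put
\[
S(\ell):=\sum_{z\in\ell}\chi(z).
\]
Then $S(u\ell)=\chi(u)S(\ell)$ for $u\in E^*$, and $S(\ell)=0$ if $\ell$ passes through $0$. We abbreviate $S(\ell_a)$ to $S_a$.
\end{notation}

Rather than evaluate a single sum, we compute the product of one with the conjugate of another.

\begin{lemma}\label{lem:product}
Let $a,b\in E_0$ be nonzero, and choose $t\in F^*$ such that $tab$ is a square in $E$, say $tab=c^2$. Then
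\[
S_a\overline{S_b}=\gamma\,\chi(t)\,\eta(2a\Tr(c))+
\begin{cases}q\,\chi(a/b),&\text{if $a/b\in F$},\\ 0,&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Grouping the pairs $(z,z')\in\ell_a\times\ell_b$ by their quotient $w=z/z'$, we have
\[
S_a\overline{S_b}=\sum_{w\in E^*}|\ell_a\cap w\ell_b|\,\chi(w).
\]
Write $\ell_a=\alpha+F$ and $\ell_b=\beta+F$. By \eqref{eq:moore},
\[
[1,w,w\beta-\alpha]=[w,1,\alpha]+[1,w,w\beta]=-\Tr\big(aw+b\N(w)/w\big).
\]
Let $W$ be the set of $w\in E^*$ for which this vanishes.

If $w\notin F$, the lines $\alpha+F$ and $w\beta+Fw$ are not parallel, and they meet exactly when $w\beta-\alpha\in F+Fw$. So $|\ell_a\cap w\ell_b|$ is $1$ for $w\in W$ and $0$ otherwise. If $w\in F^*$, then $w\ell_b=\ell_{wb}$, so $|\ell_a\cap w\ell_b|$ is $q$ for $w=a/b$ and $0$ otherwise. This accounts for the second term in the lemma. Since $F^*\subseteq W$ and $\chi$ sums to zero over $F^*$, it remains to show that
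\begin{equation}\label{eq:W}
\sum_{w\in W}\chi(w)=\gamma\,\chi(t)\,\eta(2a\Tr(c)).
\end{equation}

The endomorphism $\mu\mapsto\mu/\N(\mu)$ of $E^*$ has kernel $\{\pm1\}$, since $\mu=\N(\mu)$ forces $\mu\in F$ and $\mu=\mu^3$. Its image is therefore the group of squares. Hence
\[
w=s\mu/\N(\mu),\qquad s\in\{t,\nu t\},\quad \mu\in E^*,
\]
runs through $E^*$ exactly twice. For this $w$ we have $\N(w)=s^3/\N(\mu)^2$, and so
\[
\chi(w)=\chi(s)\eta(\mu),\qquad
aw+\frac{b\N(w)}{w}=\frac{s}{\N(\mu)}\Big(a\mu+\frac{sab}{a\mu}\Big).
\]
The factor $s/\N(\mu)$ lies in $F^*$. Taking $a\mu$ as the summation variable, we obtain
\[
\sum_{w\in W}\chi(w)=\frac{\eta(a)}{2}\Big(\chi(t)K(c^2)+\chi(\nu t)K(\nu c^2)\Big).
\]
Now Lemma~\ref{lem:salie} gives \eqref{eq:W}.
\end{proof}

\begin{theorem}\label{thm:S}
If $\ell$ and $m$ are generic lines, then $|S(\ell)|^2=q$ and $S(\ell)/S(m)\in U$.
\end{theorem}

\begin{proof}
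Multiplying a line by $u\in E^*$ multiplies its sum by $\chi(u)\in U$, so we may assume $\ell=\ell_a$ and $m=\ell_b$. Apply Lemma~\ref{lem:product} to the pair $(a,a)$ with $t=1$ and $c=a$. Since $\Tr(a)=0$, it gives $|S_a|^2=q$. Likewise $|S_b|^2=q$. By the same lemma, $S_a/S_b=S_a\overline{S_b}/q$ is a real multiple of an element of $U$ (when $a/b\in F$, simply note that $S_a=\chi(a/b)S_b$). It has absolute value $1$, so it belongs to $U$.
\end{proof}

\begin{remark}
A monic irreducible cubic $f$ over $F$ satisfies $f(t)=\N(t+\alpha)$ on $F$ for some $\alpha\in E\setminus F$. Thus $\sum_{t\in F}\chi(f(t))=\overline{S(\alpha+F)}$, and up to a factor in $U$ this sum does not depend on $f$. For example, if $q=13$ and $\nu=2$, the cubics $t^3-2$ and $t^3+t+5$ give $-3+2i$ and $2+3i$.
\end{remark}

\section{A construction of Cameron-Liebler line classes with parameter $x=\frac{q^2-1}{2}$}\label{sec:main}

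Fix a generic line $m$ and define
\[
\cL:=\{\ell\ \text{generic}:\ S(\ell)/S(m)\in\{1,i\}\}.
\]

\begin{theorem}\label{thm:main}
For every prime power $q\equiv1\pmod4$, the set $\cL$ is a Cameron-Liebler line class of $\PG(3,q)$ with parameter $x=\frac{q^2-1}{2}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:S}, each generic line has a {\it type} $S(\ell)/S(m)\in U$. Multiplication by $\nu^2$ permutes the generic lines and negates their types. Hence $\cL$ contains half of them, and $|\cL|=\frac{q^2-1}{2}(q^2+q+1)$.

Given a spread, let $n_\zeta$ be the number of its generic lines of type $\zeta$. These lines and the spread line through $0$ partition $E$, and the latter has sum $0$. Therefore
\[
0=\sum_{z\in E}\chi(z)=S(m)\big((n_1-n_{-1})+i(n_i-n_{-i})\big).
\]
It follows that $n_1=n_{-1}$ and $n_i=n_{-i}$. The four numbers add up to $q^2-1$, so the spread contains $n_1+n_i=\frac{q^2-1}{2}$ lines of $\cL$.
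\end{proof}

This completes the existence proof. We next check that the particular set in \cite[Theorem~4.1]{FMX} is one of ours, and begin by recalling its definition.

Let $q\equiv5$ or $9\pmod{12}$. Then $\gcd(3,q-1)=1$, so each coset of $F^*$ in $E^*$ contains a unique element of norm $1$. Let $c_0,\dots,c_q$ be the norm $1$ representatives of the points of the nondegenerate conic $\Tr(c^2)=0$. The conic contains no line, so $\Tr(c_0c_j)\neq0$ for $j\ne0$. Put\footnote{In \cite{FMX} the element $2c_0$ carries an extra factor from $F^*$, which has the same quadratic character as $\Tr(v^2)$ for an exterior point $\la v\ra$ of the conic. For the pole $v=c_0^qc_1^{q^2}-c_0^{q^2}c_1^q$ of a secant, Lagrange's identity gives $\Tr(v^2)=-\Tr(c_0c_1)^2$. So the factor is a square, and it does not affect $\cM$.}
\begin{align*}
X&:=\{2c_0\}\cup\{c_j\Tr(c_0c_j):\ 1\le j\le q\},\\
\cM&:=\{\la(y,tc^2/y)\ra:\ \N(y)=1,\ c\in X,\ t\in\la\nu^4\ra\cup\nu\la\nu^4\ra\}.
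\end{align*}
This is the subset $\cM$ of the quadric $\Tr(uv)=0$ in $E\times E$ that is defined in \cite[Section~4]{FMX}. To compare notation, take $\nu=\omega^N$ for their primitive element $\omega$ and $N=q^2+q+1$, and observe that their index set $I_X$ is $2\overline X\cup(2\overline X+N)$. The point $\la(y,tc^2/y)\ra$ determines $y$, then $c$, then $t$. Hence $|\cM|=\frac{q^2-1}{2}(q^2+q+1)$.

To write down the Klein correspondence, consider the map
\[
(s,z)\wedge(s',z')\mapsto\big(sz'-s'z,\ z^q{z'}^{q^2}-z^{q^2}{z'}^q\big).
\]
By \eqref{eq:moore}, it is an $F$-linear isomorphism $\bigwedge^2(F\times E)\to E\times E$ that takes the Klein quadric to the quadric $\Tr(uv)=0$. It sends the line $u\ell_a$ to the point $\la(u,\N(u)a/u)\ra$. Any other identification of the two quadrics differs from this one by a collineation or correlation of $\PG(3,q)$, and these preserve spreads.

\begin{proposition}\label{prop:same}
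Let $q\equiv5$ or $9\pmod{12}$ and take $m=\ell_{4c_0^2}$. Then $\cM$ is the image of $\cL$ under the Klein correspondence. In particular, the lines corresponding to $\cM$ form a Cameron-Liebler line class with parameter $\frac{q^2-1}{2}$.
\end{proposition}

\begin{proof}
If $\la c\ra$ and $\la d\ra$ are distinct points of the conic, then $c^2/d^2\notin F$, and Lemma~\ref{lem:product} gives
\begin{equation}\label{eq:conic}
S_{c^2}\overline{S_{d^2}}=\gamma\,\eta(2\Tr(cd)).
\end{equation}
First take $c=c_j\neq1$ and $d=c^q$. These are distinct elements of norm $1$, so they represent distinct points. The map $z\mapsto z^q$ preserves $\chi$ and sends $\ell_{c^2}$ to $\ell_{d^2}$, so the left side of \eqref{eq:conic} is $q$. Also $2\Tr(c^{1+q})=\Tr(c)^2-\Tr(c^2)=\Tr(c)^2$, as observed in \cite[Remark~3.5]{FMX}. Hence $\gamma=q$.

Next take $c=c_j\Tr(c_0c_j)$ with $j\neq0$, and $d=2c_0$. Then $2\Tr(cd)=4\Tr(c_0c_j)^2$ is a nonzero square, so $S_{c^2}\overline{S(m)}=q$. Thus $S_{c^2}=S(m)$ for every $c\in X$.

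The point $\la(y,tc^2/y)\ra$ of $\cM$ is the image of the line $yt\ell_{c^2}$. As $y$ has odd order, $\chi(y)=1$, and this line has type $\chi(t)\in\{1,i\}$. So $\cM$ is contained in the image of $\cL$, and the two sets have the same size.
\end{proof}

\begin{remark}
The class $\cL$ is invariant under $z\mapsto z^q$ and under multiplication by the kernel of $\chi$. These maps generate a group of order $\frac34(q^3-1)$. Adding to $\cL$ the lines through $0$, or the lines of $\pi$, gives a class with parameter $\frac{q^2+1}{2}$.
\end{remark}

\section{Affine two-intersection sets}\label{sec:aff}

A point set in a plane has {\it type $(k,k')$} if its intersection numbers with lines are exactly $k$ and $k'$. Sets of type $\big(\frac12(q-\sqrt q),\frac12(q+\sqrt q)\big)$ in $\AG(2,q)$ were constructed for $q=3^{2e}$ in both \cite{FMX} and \cite{DDMR}, confirming a conjecture of Rodgers. Theorem~\ref{thm:S} gives them at once, and in more characteristics. We have not found the case $p\neq3$ in the literature.

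\begin{theorem}\label{thm:aff}
Let $q=p^{2e}$, where $p\equiv3\pmod4$ is prime and $e\geq1$. Regard $\Pi:=\{z\in E:\Tr(z)=1\}$ as a copy of $\AG(2,q)$. Then
\[
\cK:=\{z\in\Pi:\ \chi(z)\in\{1,-i\}\}
\]
is a set of type $\big(\frac12(p^{2e}-p^e),\frac12(p^{2e}+p^e)\big)$.
\end{theorem}

\begin{proof}
Every line $\ell$ of $\Pi$ is generic, so $S(\ell)$ is a Gaussian integer of norm $p^{2e}$. Since $p$ is prime in $\Z[i]$, we have $S(\ell)\in p^eU$. The indicator function of $\{1,-i\}$ on $U$ is $\frac12(1+\operatorname{Re}\zeta-\operatorname{Im}\zeta)$. Hence
\[
|\ell\cap\cK|=\tfrac12\big(q+\operatorname{Re}S(\ell)-\operatorname{Im}S(\ell)\big)=\tfrac12(q\pm p^e).
\]
Suppose that only one of these values occurred, say $k$. Counting $\cK$ along the lines through a point outside $\cK$, and then through a point of $\cK$, would give $(q+1)k=1+(q+1)(k-1)$, which is false.
\end{proof}

\begin{remark}
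For $p=3$, the map $y\mapsto y/\Tr(y)$, defined on the elements of norm $1$ and nonzero trace, carries the set of \cite[Theorem~5.3]{FMX} onto $\cK$. For $q=49$ we obtain a set of type $(21,28)$ in $\AG(2,49)$.
\end{remark}

\section*{Concluding Remarks}

The condition $q\not\equiv1\pmod3$ in the earlier constructions makes the elements of norm $1$ a system of representatives for $E^*/F^*$. Our existence proof chooses no representatives, so the condition disappears. The condition $q\equiv1\pmod4$ is needed for the character $\chi$ to exist. It would be interesting to know whether a similar choice of point weights leads to a short proof for the classes with parameter $\frac{(q+1)^2}{3}$ in \cite{FMRXZ}.

\end{document}
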